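\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Hh}{\mathbf{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Finite axiomatizability of intuitionistic fragments]
{Finite axiomatizability of fragments\\ of intuitionistic logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the fragments of intuitionistic propositional logic
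generated by finitely many definable connectives, and asks which of them have
a finite Hilbert calculus. All such fragments of classical logic have one, by
theorems of Henkin and Rautenberg. For intuitionistic logic we prove a
dichotomy. Let $S$ be a subset of $\{\land,\lor,\to,\neg\}$. If $S$ contains
$\lor$, $\to$ and $\neg$, then every fragment that includes $S$ is finitely
axiomatizable. For every other $S$, it is undecidable whether the fragment
generated by $S$ and one further connective is finitely axiomatizable. This
applies in particular to the implication-free, the disjunction-free and the
positive fragment. The same proof shows that the finite basis problem is
undecidable for the varieties and quasivarieties generated by term reducts of
Heyting algebras. We also show that classical logic is the only intermediate
logic all of whose fragments are finitely axiomatizable.
\end{abstract}

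\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the family of all fragments of intuitionistic
propositional logic $\IPC$. Any formula $f(p_1,\dots,p_k)$ may be regarded as a
connective, and a \emph{fragment} is the restriction of the consequence
relation to the formulas built from a given finite set of connectives. We ask
which fragments are \emph{finitely based}, that is, axiomatizable in their own
language by finitely many rule schemata with finitely many premisses each.

For classical logic the answer is simple. Henkin~\cite{He49} gave a finite
calculus for every classical fragment that contains implication, and
Rautenberg~\cite{Ra81} removed the hypothesis (see also~\cite{HR92}). For
$\IPC$, the standard fragments with implication are finitely based by the
separation theorem of Wajsberg and Horn~\cite{Ho62}, and a finite calculus for
the implication-free fragment was found by Rebagliato and Verd\'u~\cite{RV94}.
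Marcelino and Rivieccio~\cite{MR21} derived the latter result from a theorem on
order-preserving logics of distributive lattices with negation. They also
showed that some closely related logics are not finitely based, and proposed to
investigate what separates the two cases. Much less is known about
intuitionistic fragments with arbitrary connectives. The recent
paper~\cite[Sec.~5.2]{BCGM26} points this out, and recalls one important
positive result: it is decidable whether a finite set of connectives defines
all the others.

Our main result (Theorem~\ref{thm:main}) determines which standard connectives
can play, in $\IPC$, the role that implication plays in Henkin's theorem. Let
$S\subseteq\{\land,\lor,\to,\neg\}$.
\begin{itemize}
\item \emph{If $\{\lor,\to,\neg\}\subseteq S$, then every fragment that
includes $S$ is finitely based.}
\item \emph{Otherwise, no algorithm decides, given a formula $f$, whether the
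fragment generated by $S\cup\{f\}$ is finitely based.}
\end{itemize}
The first item is an easy consequence of the separation theorem, and the work
lies in the second. For $S=\{\land,\to,\neg\}$ or $S=\{\land,\lor,\to\}$ it
shows that Henkin's theorem fails intuitionistically; we know of no earlier
counterexample. For $S=\{\land,\lor,\neg\}$ the fragments in question are
order-preserving logics of distributive lattices with negation and one more
operation. Thus, as soon as one intuitionistic connective is added to the
language of~\cite{MR21}, the boundary between the finitely based logics and the
others admits no effective description. As a complement, we show that
Rautenberg's theorem fails for every non-classical intermediate logic
(Theorem~\ref{thm:inter}).

Algebraically, the main result is an analogue for reducts of Heyting algebras
of McKenzie's solution to Tarski's finite basis problem~\cite{Mc96}. It differs
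from the known undecidability results on properties of
calculi~\cite[Ch.~17]{CZ97} in that the input is only a choice of language. The
logic is always $\IPC$, and every fragment of it is decidable.

The proof is a reduction from Shehtman's undecidable intermediate
logic~\cite{Sh78}, axiomatized by a formula $\gamma$. Suppose one of $\lor$,
$\to$, $\neg$ is withheld. Given a formula $\alpha$, we supply enough
connectives to interpret the whole language on a certain region of a Kripke
frame, and then add two more. The first, $\theta$, contains an occurrence of
the missing connective whose effect cannot be described with boundedly many
variables. The second, $\eta$, makes that occurrence definable if $\alpha$
follows from substitution instances of $\gamma$, and the fragment is then
finitely based. If $\alpha$ does not follow, there are frames on which $\eta$
is constantly true, and the obstruction caused by $\theta$ remains.

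Several ingredients are borrowed. Arranging for a derivation to make a bad
object collapse to a good one is the method of Thomason and Chagrov
(see~\cite[Ch.~17]{CZ97}). The counting argument of Section~\ref{sec:neg} is of
the kind used for Medvedev's logic in~\cite{MSS79}, and the use of loops in
quotients of complete graphs is modelled on~\cite{Hu90}.
Lemma~\ref{lem:pos} is a variant of the criteria of~\cite{Ra91,HR92}.

We proceed as follows. Section~\ref{sec:prel} fixes the terminology and gives a
negative and a positive criterion for finite axiomatizability. The connectives
of the reduction are defined in Section~\ref{sec:sig}. Sections~\ref{sec:neg}
and~\ref{sec:pos} treat its two outcomes, which are combined in
Section~\ref{sec:main}. Section~\ref{sec:inter} deals with intermediate logics,
and Section~\ref{sec:conc} lists some open questions.

\section{Algebraic and logical preliminaries}\label{sec:prel}

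\subsection{Algebras}

Our reference for Heyting algebras and intermediate logics is~\cite{CZ97}.
Formulas are built with $\land,\lor,\to,\neg$, while $\top,\bot,\leftrightarrow$
are abbreviations. For formulas, $\phi\le\psi$ and $\phi\equiv\psi$ mean that
the inequality, respectively the equation, holds in all Heyting algebras,
unless another class is specified.

For a poset $P$, we write $\Up(P)$ for the Heyting algebra of its upsets, where
$a\to b=P\setminus\dn(a\setminus b)$. We say that $x$ \emph{sees} $y$ if
$x\le y$. If every point sees a maximal point, then $x\in\neg a$ iff no maximal
point seen by $x$ lies in $a$. Every Heyting algebra embeds into the algebra of
upsets of its poset of prime filters.

A \emph{nucleus} on a Heyting algebra is a closure operator $\nu$ that
preserves finite meets. The maps $x\mapsto b\to(a\lor x)$ and
$x\mapsto(x\to c)\to c$ are nuclei. The fixed points of a nucleus form a
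Heyting algebra with the inherited $\land$ and $\to$, with join $\nu(x\lor y)$
and with bottom $\nu(\bot)$; see~\cite{Ma81}.

\begin{definition}
A \emph{connective} is a formula with an ordered list of its variables, and a
\emph{signature} is a finite set $F$ of connectives. An \emph{$F$-formula} is a
term that uses the members of $F$ as operation symbols; it abbreviates an
ordinary formula. A formula is \emph{$F$-definable} if it is equivalent to an
$F$-formula. Two signatures are \emph{equivalent} if the connectives of each
are definable in the other. A signature is \emph{conjunctive} if $\land$ and
$\top$ are definable in it.
\end{definition}

Every Heyting algebra $\Hh$ has a term reduct $\Hh_F$. The algebras that embed
into such reducts are the \emph{subreducts}. They form a quasivariety $\QQ_F$,
and $\VV_F$ denotes the variety it generates. Equivalent signatures give
term-equivalent classes, so having a finite basis of equations, or of
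quasi-equations, is invariant under equivalence.

\subsection{Logics}

The fragment $\vdash_F$ is intuitionistic consequence restricted to
$F$-formulas. If $F$ is conjunctive, the members of $\VV_F$ are semilattices
with a top element, and $\Gamma\vdash_F\phi$ iff $\VV_F$ satisfies
$\bigwedge\Gamma_0\le\phi$ for some finite $\Gamma_0\subseteq\Gamma$. In other
words, $\vdash_F$ is the order-preserving logic of $\VV_F$.

A \emph{matrix} $\la\A,D\ra$ consists of an algebra and a subset. It is a
\emph{model} of a set of rules if $D$ is closed under all their instances in
$\A$. We also view matrices as first-order structures, so that rules become
universal Horn sentences. Filters are always non-empty.

\begin{definition}
A signature $F$ has \emph{infinite rank} if, for every $N<\omega$, there is an
$F$-algebra $\A\notin\VV_F$ all of whose $N$-generated subalgebras are
subreducts.
\end{definition}

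\begin{lemma}\label{lem:neg}
Let $F$ be a conjunctive signature of infinite rank. Then none of $\VV_F$,
$\QQ_F$ and $\vdash_F$ is finitely based, and every signature equivalent to $F$
has infinite rank.
\end{lemma}

\begin{proof}
An algebra $\A$ as in the definition satisfies every universal sentence in at
most $N$ variables that holds in $\QQ_F$. This settles the claims on $\VV_F$
and $\QQ_F$. Given finitely many rules of $\vdash_F$, let $N\ge3$ bound the
number of their variables. Then $\A$ is a semilattice with top that satisfies
the corresponding inequalities. Some inequality $\phi\le\psi$ of $\VV_F$ fails
in $\A$ at a tuple $\bar a$. So $\la\A,\up\phi(\bar a)\ra$ is a model of the
given rules, but not of the valid rule $\frac{\phi}{\psi}$.

Let $F'$ be equivalent to $F$, and let $\A'$ be the $F'$-algebra obtained from
$\A$ through the definitions. Its $N$-generated subalgebras are subreducts. If
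$N$ bounds the arities in $F$, the converse definitions recover $\A$ from
$\A'$, and hence $\A'\notin\VV_{F'}$.
\end{proof}

\begin{definition}
Let $F$ be conjunctive. A \emph{congruence formula} for $F$ is a first-order
formula $\Theta(p,q)$ without equality that defines, in every matrix
$\la\A,D\ra$ with $\A\in\VV_F$ and $D$ a filter, a congruence compatible with
$D$ (that is, $D$ is a union of its classes).
\end{definition}

The existence of a congruence formula is invariant under equivalence of
signatures. If $\to$ is definable, then $(p\leftrightarrow q)\in D$ is one.

\begin{lemma}\label{lem:pos}
Let $F$ be a conjunctive signature with a congruence formula. If $\VV_F$ is
finitely based, then so is $\vdash_F$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the equality-free sentence saying that $\Theta$ defines a
congruence compatible with $D$, that the equations of a finite basis of $\VV_F$
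hold modulo $\Theta$, that $\top\in D$, and that $p\land q\in D$ iff
$p,q\in D$. The quotient by $\Theta$ of a model of $\Phi$ is a member of
$\VV_F$ with a filter. So every model of $\Phi$ is a model of $\vdash_F$.

Conversely, let $\la\A,D\ra$ be a model of $\vdash_F$. Its Leibniz congruence
relates $a$ and $b$ when $\chi(a,\bar c)\in D\Leftrightarrow\chi(b,\bar c)\in D$
for all $F$-formulas $\chi$ and all tuples $\bar c$. If $\phi\equiv\psi$, then
$\chi(\phi,\bar z)$ and $\chi(\psi,\bar z)$ are interderivable. Hence the
quotient by this congruence is a member of $\VV_F$ with a filter, and it
satisfies $\Phi$. As $\Phi$ does not contain equality, it also holds in
$\la\A,D\ra$.

By compactness, $\Phi$ follows from finitely many rules of $\vdash_F$. These
rules have the same models as $\vdash_F$, so they axiomatize it.
\end{proof}

We write $\IPC+\gamma$ for the least superintuitionistic logic containing
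$\gamma$. Thus $\alpha\in\IPC+\gamma$ iff some finite conjunction of
substitution instances of $\gamma$ lies below $\alpha$.

\begin{theorem}[\cite{Sh78}]\label{thm:sh}
There is a formula $\gamma$ such that membership in $\IPC+\gamma$ is
undecidable.
\end{theorem}

\section{Three families of signatures}\label{sec:sig}

Fix formulas $\alpha$ and $\gamma$, and a connective
$\star\in\{\neg,\to,\lor\}$, the one to be withheld. We assume that the
variables $\bar s$ of $\alpha$, the variables of $\gamma$, and the variables
$p$, $q$ and $\bar r=r_1,\dots,r_7$ are all distinct. Put
\[
d_i:=\neg\Big(r_i\land\bigwedge_{j\ne i}\neg r_j\Big),\qquad
t_k:=\bigvee_{\substack{X\subseteq\{1,\dots,7\}\\ |X|=k}}\ \bigwedge_{i\notin X}d_i
\quad(1\le k\le6),
\]
and $b_k:=t_k\to t_{k-1}$ for $2\le k\le6$. Note that $t_1\le\dots\le t_6$. One
should think of $\bar r$ as a colouring of the maximal points of a frame. Then
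$t_k$ says that at most $k$ colours are visible, and $b_k$ says that no visible
point sees exactly $k$ colours.

We relativize formulas to the nucleus $\nu(p):=b_3\to(t_6\lor p)$. For $\chi$
not containing $\bar r$, define $\chi^*$ by
\begin{gather*}
p^*:=\nu(p)\ \text{ for a variable }p,\qquad
(\neg\chi)^*:=\chi^*\to\nu(\bot),\qquad
(\chi_1\lor\chi_2)^*:=\nu(\chi_1^*\lor\chi_2^*),\\
(\chi_1\land\chi_2)^*:=\chi_1^*\land\chi_2^*,\qquad
(\chi_1\to\chi_2)^*:=\chi_1^*\to\chi_2^*.
\end{gather*}
So $\chi^*$ computes $\chi$ in the Heyting algebra of fixed points of $\nu$. In
particular $t_6\le\chi^*$, and $\chi_1\le\chi_2$ implies $\chi_1^*\le\chi_2^*$.
Next, let
\begin{gather*}
g_4:=\alpha^*\lor b_4,\qquad g_5:=g_4\lor b_5,\qquad g_6:=g_5\lor b_6,\\
w(q):=(q\to g_4)\lor((q\to g_4)\to g_4).
\end{gather*}
Here and below we often leave the arguments $\bar r,\bar s$ implicit.
Table~\ref{tab:sig} defines a signature $B$ and formulas $\lambda$ and $\psi$
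for each choice of $\star$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|l}
$\star$ & $B$ & $\lambda$ & $\psi$\\ \hline
$\neg$ & $\land,\ \lor,\ \to,\ \neg\neg p$
 & $\alpha^*\lor\neg p$ & $\neg(r_1\land r_2)$\\ \hline
$\to$ & $\land,\ \lor,\ \neg,\ p\to(t_2\lor q)$
 & $\alpha^*\lor(p\to q)$ & $t_2\to t_1$\\ \hline
$\lor$ & $\land,\ \to,\ \neg,\ t_1,\dots,t_6,$
 & $\alpha^*\lor p\lor q$ & $b_4\to(\alpha^*\lor b_3)$\\
 & $b_3\land(t_6\lor p\lor q),\ \ g_4\lor p\lor q$ & &
\end{tabular}
\medskip
\caption{The data that depend on $\star$.}\label{tab:sig}
\end{table}

\begin{definition}\label{def:FG}
Let $c:=(g_5\lor\psi)\land g_6$, so that $g_5\le c\le g_6$. We define
\[
\eta:=\gamma^*\lor\lambda,\qquad \theta(q):=(w(q)\to c)\to c,\qquad
F:=B\cup\{\eta,\theta\},\qquad G:=B\cup\{\lambda\}.
\]
\end{definition}

The signatures $B$, $F$ and $G$ are conjunctive, and contain the three standard
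connectives other than $\star$.

\begin{lemma}\label{lem:def}\leavevmode
\begin{enumerate}[(i)]
\item The formulas $t_1,\dots,t_6$, $b_3,\dots,b_6$, $g_4,g_5,g_6$, $w$ and all
formulas $\chi^*$ are $B$-definable.
\item If $\alpha\in\IPC+\gamma$, then $F$ and $G$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Note that $\nu(\bot)\equiv b_3\to t_6$. For $\star={\neg}$, use
$d_i\equiv r_i\to\neg\neg\bigvee_{j\ne i}r_j$. For $\star={\to}$, every
implication that occurs has its consequent above $t_2$, and so is equivalent to
an instance of $p\to(t_2\lor q)$. For $\star={\lor}$, the formulas $\chi^*$ are
obtained from $\nu(p\lor q)\equiv b_3\to(b_3\land(t_6\lor p\lor q))$, without
using the last connective of $B$. That connective then gives $g_4,g_5,g_6$ and
$w$.

(ii). We first show that $\eta$ and $\theta$ are $G$-definable. Since
$\alpha^*\le g_5$, the formula $g_5\lor\psi$ is equivalent, in the three cases
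respectively, to
\[
g_5\lor\lambda(r_1\land r_2),\qquad g_5\lor\lambda(t_2,t_1),\qquad
\lambda(g_5,\,b_4\to\lambda(b_3,b_3)).
\]
Hence $c$ is $G$-definable, and so is $\theta$ (for $\star={\to}$, because
$t_2\le c$). The claim on $\eta$ is obvious unless $\star={\lor}$, and then
$\eta\equiv\lambda(\gamma^*,\lambda(p,q))$.

Now choose substitutions $\sigma_1,\dots,\sigma_m$, with $m\ge1$, such that
$\bigwedge_i\sigma_i(\gamma)\le\alpha$. We may assume that their values contain
only variables of $\alpha$. Then
$\bigwedge_i\sigma_i(\gamma)^*\le\alpha^*\le\lambda$, and by distributivity
\[
\lambda\equiv\bigwedge_i\big(\sigma_i(\gamma)^*\lor\lambda\big).
\]
The $i$-th conjunct is equivalent to the result of substituting
$\sigma_i(x)^*$ in $\eta$ for each variable $x$ of $\gamma$. By (i), $\lambda$
is $F$-definable.
\end{proof}

\section{Fragments that are not finitely based}\label{sec:neg}

In this Section we assume that $\alpha\notin\IPC+\gamma$, and prove that $F$ has
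infinite rank. Fix a Heyting algebra $\Hh$ that validates $\gamma$ and refutes
$\alpha$. We regard $\Hh$ as a subalgebra of $\Up(M)$ for a non-empty poset
$M$.

Let $n\ge3$. We extend $M$ to a poset $P$ by adding points
\[
m_1,\dots,m_7,\qquad u_2,\dots,u_6,\qquad v_1,\dots,v_n,\qquad
e_{ij}\ \ (1\le i<j\le n),\qquad \rho .
\]
The order of $P$ is generated by that of $M$ and the following relations:
\begin{itemize}
\item $u_k$ lies below $m_1,\dots,m_k$;
\item each point of $M$ lies below $m_1,\dots,m_7$;
\item each $v_i$ lies below $u_3$, $u_4$ and all points of $M$;
\item $e_{ij}$ lies below $v_i$, $v_j$, $u_2$ and $u_5$;
\item $\rho$ lies below $u_6$ and all the $e_{ij}$.
\end{itemize}
The $v_i$ and $e_{ij}$ represent the vertices and edges of a complete graph. Let
$E$ be the set of all $e_{ij}$, and let
$\Lambda:=\{v_1,\dots,v_n\}\cup E\cup\{\rho\}$.

Put $A:=\{a\in\Up(P):a\cap M\in H\}$. This is a Heyting subalgebra of $\Up(P)$.
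Indeed, $(a\to b)\cap M$ is empty if some $m_i$ lies in $a\setminus b$, and
otherwise it is the implication from $a\cap M$ to $b\cap M$ in $\Hh$.

Consider a valuation in $A$, and identify formulas with their values. A maximal
point has \emph{colour} $i$ if it lies in $r_i$ and in no other $r_j$. Then
$t_k$ is the set of points that see at most $k$ colours. We call $\bar r$
\emph{good} if all seven colours occur. If $\bar r$ is not good, then $t_6=P$,
and so $\chi^*=P$ for every $\chi$. If $\bar r$ is good, the seven maximal
points have different colours, whence
\begin{equation}\label{eq:good}
t_k\setminus t_{k-1}=\{u_k\},\qquad b_k=P\setminus\dn u_k\quad(2\le k\le6),
\qquad b_3\setminus t_6=M .
\end{equation}

\begin{lemma}\label{lem:val}
Every valuation in $A$ gives $\gamma^*=P$, and some valuation gives
$\alpha^*\ne P$. Whenever $\alpha^*\ne P$, the tuple $\bar r$ is good,
$M\not\subseteq\alpha^*$, $P\setminus\alpha^*\subseteq M\cup\Lambda$, and
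\[
P\setminus g_4=\Lambda,\qquad P\setminus g_5=E\cup\{\rho\},\qquad
P\setminus g_6=\{\rho\}.
\]
\end{lemma}

\begin{proof}
We need only consider good tuples, an example of which is $r_i=\{m_i\}$.
By~\eqref{eq:good}, we have $\nu(a)=\{x:\up x\cap M\subseteq a\}$. Hence
$a\mapsto a\cap M$ is an order isomorphism from the fixed points of $\nu$ in $A$
onto $\Hh$. It sends $\chi^*$ to the value of $\chi$ in $\Hh$ under the
restriction of the valuation to $M$, and every valuation in $\Hh$ is such a
restriction. This proves the first sentence.

If $\alpha^*\ne P$, then $\alpha^*$ omits a point of $M$, and so all of
$\Lambda$. It contains every point that sees no point of $M$. The three
equalities now follow from~\eqref{eq:good}.
\end{proof}

For $i<j$, let $A_{ij}$ consist of the members of $A$ that contain both or
neither of $v_i$ and $v_j$. It is a Heyting subalgebra, since $v_i$ and $v_j$
have the same strict successors. The next lemma places a mark on the edge
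$e_{ij}$ that is detected by $\psi$ and by no connective of $B$.

\begin{lemma}\label{lem:mark}
For all $i<j$ there are a poset $Q$ with universe $P\cup\{z\}$ (possibly
$z\in P$) and an embedding of $B$-algebras $\iota\colon A_{ij}\to\Up(Q)$ such
that:
\begin{enumerate}[(i)]
\item $\iota(a)\cap P=a$ for all $a\in A_{ij}$;
\item in $Q$ we have $\rho<e_{ij}<z$ and $\dn z=\{z,e_{ij},\rho\}$;
\item if $\bar r,\bar s$ are in $A_{ij}$ and give $\alpha^*\ne P$, then
$z\in\iota(g_4)$, and the value of $\psi$ in $\Up(Q)$ at
$\iota(\bar r),\iota(\bar s)$ is $Q\setminus\dn z$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case $\star={\to}$.} Let $z:=u_2$. Obtain $Q$ from $P$ by deleting the
pairs $e<u_2$ with $e\in E\setminus\{e_{ij}\}$. These are covering pairs, so $Q$
is a poset. Let $\iota$ be the inclusion. It preserves $\land$ and $\lor$. It
preserves $\neg$, because each point sees the same maximal points as before. It
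preserves $p\to(t_2\lor q)$, because $u_2\in t_2$ under every valuation, so that
the deleted pairs play no role. For (iii), we have $u_2\in g_4$ and
$t_2\setminus t_1=\{u_2\}$.

In the other two cases we choose an upset $U$ of $P$ lying strictly above
$e_{ij}$. We add a new point $z$ whose strict predecessors are $e_{ij}$ and
$\rho$, and whose strict successors are the points of $U$. The order on $P$ is
unchanged. Let
\[
\iota(a):=\begin{cases}a\cup\{z\}&\text{if }U\subseteq a,\\
a&\text{otherwise.}\end{cases}
\]
This is an upset of $Q$, and $\iota$ preserves $\land$. It also preserves $\to$,
since $z\in\iota(a)\setminus\iota(b)$ implies that $z$ sees a point of
$a\setminus b$. It preserves a join $a_1\cup\dots\cup a_k$ if $U$ is contained
in one of the $a_l$, and also if $U$ is not contained in their union.

\emph{Case $\star={\neg}$.} Take $U:=\emptyset$. Then $z$ is a maximal point that
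lies in every $\iota(a)$, so $\iota$ preserves $\lor$ and $\neg\neg$. For good
$\bar r$ we have $\iota(r_1)\cap\iota(r_2)=\{z\}$, which gives (iii).

\emph{Case $\star={\lor}$.} Take $U:=M\cup\{u_3,m_1,\dots,m_7\}$. Then
$\iota(\emptyset)=\emptyset$, so $\iota$ preserves $\neg$. Each remaining
connective of $B$ is a join of formulas definable from the preceding ones, and
we check these joins in turn.
\begin{itemize}
\item If $U\subseteq t_k$, then a point of $M$ lies in a disjunct
$\bigwedge_{l\notin X}d_l$ of $t_k$. This point sees all maximal points, so that
disjunct equals $P$.
\item Consider $(b_3\land t_6)\lor(b_3\land p)\lor(b_3\land q)$. If $\bar r$ is
not good, this join equals its first disjunct. If $\bar r$ is good, it omits the
point $u_3$ of $U$.
\item Consider $\alpha^*\lor b_4\lor p\lor q$. If $\bar r$ is not good, then
$\alpha^*=P$. If $\bar r$ is good, then $U\subseteq b_4$.
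\end{itemize}
Finally, suppose $\alpha^*\ne P$. Then $U$ is contained in $b_4$, and hence in
$g_4$, but in neither $\alpha^*$ nor $b_3$. A point of $P$ outside
$\alpha^*\cup b_3$ belongs to $\Lambda$, and so is outside $b_4$. Therefore
$\iota(b_4)\setminus(\iota(\alpha^*)\cup\iota(b_3))=\{z\}$, which gives (iii).
\end{proof}

Let $\A_n$ be the $F$-algebra on $A$ in which the connectives of $B$ have their
Heyting interpretation, while $\eta$ and $\theta$ are \emph{declared} to be
constantly equal to $P$.

\begin{lemma}\label{lem:local}
If $2^N<n$, then every $N$-generated subalgebra of $\A_n$ is a subreduct.
\end{lemma}

\begin{proof}
Some two vertices $v_i,v_j$ belong to the same generators, so the subalgebra is
contained in $A_{ij}$. Take $Q$ and $\iota$ from Lemma~\ref{lem:mark}. It
suffices to show that the formulas $\eta$ and $\theta$ take the value $Q$ in
$\Up(Q)$ at all arguments from the image of $\iota$. Recall that $\iota$
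preserves the formulas listed in Lemma~\ref{lem:def}(i).

For $\eta$ the claim follows from $\gamma^*=P$. For $\theta$ it is clear if
$\alpha^*=P$, since $\alpha^*\le c\le\theta$. So let $\alpha^*\ne P$. By
Lemmas~\ref{lem:val} and~\ref{lem:mark}, the value of $c$ in $\Up(Q)$ is
\[
\big(\iota(g_5)\cup(Q\setminus\dn z)\big)\cap\iota(g_6)
=Q\setminus\{e_{ij},\rho\}.
\]
Let $q\in A_{ij}$. In $P$, the points outside $g_4$ that are seen by $e_{ij}$ are
$e_{ij},v_i,v_j$. If $v_i,v_j\notin q$, none of the three is in $q$, so
$e_{ij}\in q\to g_4$. If $v_i,v_j\in q$, none of the three is in $q\to g_4$, so
$e_{ij}\in(q\to g_4)\to g_4$. In both cases $e_{ij}\in w(q)$. Consequently
$\iota(w(q))\to c$ omits $e_{ij}$ and $\rho$. It is thus contained in $c$, and
$\theta$ takes the value $Q$.
\end{proof}

\begin{theorem}\label{thm:neg}
If $\alpha\notin\IPC+\gamma$, then $F$ has infinite rank.
\end{theorem}

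\begin{proof}
In view of Lemma~\ref{lem:local}, it remains to show that $\A_n\notin\VV_F$. Let
$W:=w(q_1)\land\dots\land w(q_n)$ and consider the inequality
\begin{equation}\label{eq:n}
\theta(q_1)\land\dots\land\theta(q_n)\land(W\to g_5)\ \le\ g_6 .
\end{equation}
Here $g_6$ and $W\to g_5$ are to be written as $B$-formulas; for $\star={\to}$
this is possible because $t_2\le g_5$.

The inequality holds in Heyting algebras. Indeed, $x\mapsto(x\to c)\to c$
preserves meets, so the first $n$ conjuncts give $(W\to c)\to c$. The last one
gives $W\to c$, as $g_5\le c$. Together they give $c$, and $c\le g_6$.

In $\A_n$, choose $\bar r,\bar s$ with $\alpha^*\ne P$, and let $q_i:=\up v_i$.
The point $e_{ij}$ sees $v_i\in q_i\setminus g_4$ and
$v_j\in(q_i\to g_4)\setminus g_4$, so $e_{ij}\notin w(q_i)$. Hence the upset $W$
is disjoint from $E\cup\{\rho\}$, that is, $W\subseteq g_5$. The left side
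of~\eqref{eq:n} is therefore $P$, while the right side omits $\rho$.
\end{proof}

\begin{example}
Take $\gamma:=\top$ and $\alpha:=\bot$. Theorem~\ref{thm:neg} then yields three
explicit fragments that are not finitely based, containing respectively
$\{\land,\lor,\to\}$, $\{\land,\lor,\neg\}$ and $\{\land,\to,\neg\}$. Here $M$
can be a single point, so the algebras $\A_n$ are finite.
\end{example}

\section{Finitely based fragments}\label{sec:pos}

We now show that $\vdash_G$ is finitely based, whatever $\alpha$ is. For each
$\star$ we give finitely many equations, valid in Heyting algebras, all of whose
models are subreducts. It follows that $\VV_G=\QQ_G$ and that this variety is
finitely based. We write $\bar z$ for the tuple $\bar r,\bar s$, and $g(\bar z)$
for a $B$-formula equivalent to $\alpha^*$. Inequalities are read as equations
in the usual way.

\begin{lemma}\label{lem:or}
If $\star={\lor}$, then $\QQ_G$ is a finitely based variety.
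\end{lemma}

\begin{proof}
List the connectives of $G$ as in Table~\ref{tab:sig}, with $\lambda$ last. Each
connective $f$ other than $\land,\to,\neg$ is equivalent to a disjunction
$\bigvee_l\phi_l$ of formulas built from earlier connectives. Take a finite
basis for bounded implicative semilattices, with $\neg p\approx p\to\bot$, and
add for each such $f$ the equation
\[
f\to x\ \approx\ \bigwedge_l(\phi_l\to x),
\]
where $x$ is a new variable. It says that $f$ is the least upper bound of the
$\phi_l$.

Let $\A$ be a model. By an ideal we mean a non-empty downset closed under those
finite joins that exist in $\A$. The ideals form a complete lattice. Each map
$a\mapsto a\land x$ has a right adjoint, and so preserves existing joins. Hence,
for ideals $X$ and $Y$, the set $\{a:a\land x\in Y\text{ for all }x\in X\}$ is
an ideal, and it is the relative pseudo-complement of $X$ with respect to $Y$.
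So the ideals form a Heyting algebra. The injection $a\mapsto\dn a$ preserves
$\land,\to,\bot$ and the existing finite joins. By induction along the list, it
preserves every connective of $G$.
\end{proof}

\begin{lemma}\label{lem:not}
If $\star={\neg}$, then $\QQ_G$ is a finitely based variety.
\end{lemma}

\begin{proof}
Write $\delta p$ for the connective $\neg\neg p$. Take a finite basis for
relatively pseudo-complemented lattices, together with:
\begin{enumerate}[(N1)]
\item $p\le\delta p$ \ and \ $g(\bar z)\le\lambda(\bar z,p)$;
\item $\delta(p\lor q)\approx(p\to q)\to\delta q$;
\item $\lambda(\bar z,p\lor q)\approx
\lambda(\bar z,q)\land(g(\bar z)\lor(p\to q))$;
\item $\lambda(\bar z,q)\le g(\bar z)\lor
\big(\lambda(\bar z',q)\land(\delta q\to q)\big)$;
\item $(\delta q\to q)\to q\le\delta q$ \ and \
$\lambda(\bar z,q)\to q\le\delta q$.
\end{enumerate}
These hold in Heyting algebras. For (N2) and (N3), use
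$(p\to q)\land\neg q\equiv\neg(p\lor q)$. For (N4) and (N5), use
$\neg q\le\neg\neg q\to q$ and $\neg q\to q\equiv\neg\neg q$.

As $\QQ_G$ is a quasivariety, it suffices to embed a finitely generated model
$\A$. By (N1), the elements above the meet $o$ of the generators are closed
under $B$, hence under $g$, hence under $\lambda$. So $o$ is the least element,
and $A$ is a Heyting algebra with negation $-a:=a\to o$. Identify it with a
subalgebra of $\Up(X)$, where $X$ is the poset of its prime filters, and define
an upset of $X$ by
\[
C:=-\delta o\ \cap\ \bigcap_{\bar z}\lambda(\bar z,o),
\]
where $\bar z$ ranges over all tuples from $A$. By (N1) and (N4), we have
$\lambda(\bar z,o)=g(\bar z)\cup C$. By (N3), it follows that
\begin{equation}\label{eq:lam}
\lambda(\bar z,a)=g(\bar z)\cup(-a\cap C).
\end{equation}

We claim that $-C=\delta o$ in $\Up(X)$. Clearly $\delta o\subseteq-C$. If
$x\notin\delta o$, then by the first part of (N5) there is a maximal $y\ge x$
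with $y\in-\delta o$. By the second part, $y\notin-\lambda(\bar z,o)$ for all
$\bar z$, and so $y\in\lambda(\bar z,o)$ by maximality. Thus $y\in C$ and
$x\notin-C$. The claim and (N2) give
\begin{equation}\label{eq:del}
\delta a=-a\to-C=-(-a\cap C).
\end{equation}

Add to $X$ a new maximal point $\infty$, lying above exactly the points of
$X\setminus C$. The injection $\iota(a):=a\cup\{\infty\}$ preserves
$\land,\lor,\to$, and in $\Up(X\cup\{\infty\})$ we have
$\neg\iota(a)=-a\cap C$. By~\eqref{eq:del}, $\iota$ preserves $\delta$, and
hence $g$. By~\eqref{eq:lam}, it preserves $\lambda$.
\end{proof}

Now let $\star={\to}$, and write $I(\bar r,p,q)$ for the connective
$p\to(t_2\lor q)$. By a \emph{conditional} $p\Rightarrow q$ we mean one of
\[
\neg(p\land\neg q),\qquad I(\bar r,p,q),\qquad \lambda(\bar z,p,q),
\]
with $\bar r$ or $\bar z$ regarded as parameters. We call these conditionals of
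the first, second and third kind.

\begin{lemma}\label{lem:imp}
If $\star={\to}$, then $\QQ_G$ is a finitely based variety.
\end{lemma}

\begin{proof}
Take a finite basis for pseudo-complemented distributive lattices, together with
the following laws of Heyting algebras. The first two are imposed on each kind
of conditional, with the same parameters throughout.
\begin{enumerate}[(C1)]
\item $(p\land q)\Rightarrow p\approx\top$, \quad $q\le\top\Rightarrow q$, \quad
$(p\Rightarrow q)\land(q\Rightarrow p')\le p\Rightarrow p'$;
\item $p\Rightarrow q\le\big((p\land p')\Rightarrow(q\land p')\big)\land
\big((p\lor p')\Rightarrow(q\lor p')\big)$;
\item $p\land I(\bar r,p,q)\le t_2(\bar r)\lor q$, \quad
$I(\bar r,t_2(\bar r),\bot)\approx\top$;
\item $g(\bar z)\le\lambda(\bar z,p,q)$, \quad
$p\land\lambda(\bar z,p,q)\le g(\bar z)\lor q$;
\item $\lambda(\bar z,p,q)\le g(\bar z)\lor(p\Rightarrow q)$, for each kind of
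conditional, with new variables as parameters.
\end{enumerate}
Let $\A$ be a model and $X$ the set of its prime filters. For $x\in X$ and a
conditional with parameters in $A$, consider the relation
$\{\la a,b\ra:(a\Rightarrow b)\in x\}$. By (C1) and (C2), it is a preorder that
contains $\le$ and is compatible with $\land$ and $\lor$. It therefore induces
the order of a quotient distributive lattice. The prime filter theorem in that
quotient gives:
\begin{itemize}
\item[($*$)] if $(a\Rightarrow b)\notin x$, there is $y\in X$, upward closed for
the preorder, with $a\in y$ and $b\notin y$.
\end{itemize}
Any such $y$ contains $x$, because of $q\le\top\Rightarrow q$.

Call $y\in X$ \emph{exposed} if it is maximal under inclusion or omits some
$t_2(\bar r)$. Call $x\in X$ \emph{low} if it omits some $g(\bar z)$. In that
case let $a\preceq_x b$ mean $\lambda(\bar z,a,b)\in x$. By (C5), this does not
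depend on the choice of $\bar z$ with $g(\bar z)\notin x$. Define $xRy$ to hold
when $x\subseteq y$ and
\[
y=x,\quad\text{or $y$ is exposed,}\quad
\text{or $x$ is low and $y$ is upward closed for $\preceq_x$.}
\]
The relation $R$ is a partial order. For transitivity, let $xRyRy'$, where we
may assume that $y'\ne y$ and that $y'$ is not exposed. Then $y$ is low and $y'$
is upward closed for $\preceq_y$. Since $x\subseteq y$, also $x$ is low, and
${\preceq_x}\subseteq{\preceq_y}$. Hence $xRy'$.

Next we show:
\begin{itemize}
\item[($**$)] if $x$ is low and $xRy$, then $y$ is upward closed for
$\preceq_x$.
\end{itemize}
For $y=x$ this follows from (C4), so we may assume that $y$ is exposed. Let
$a\preceq_x b$ and $a\in y$. By (C5), every conditional $a\Rightarrow b$ lies in
$x$, and so in $y$. If $y$ omits some $t_2(\bar r)$, then $b\in y$ by (C3). If
$y$ is maximal and $b\notin y$, then $a\land\neg b\in y$, which contradicts
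$\neg(a\land\neg b)\in y$.

The map $a\mapsto\{x:a\in x\}$ is a lattice embedding into $\Up(X,R)$. We check
that it preserves the other connectives.
\begin{itemize}
\item If $\neg a\in x$, no prime filter containing $x$ contains $a$. If
$\neg a\notin x$, then $x\cup\{a\}$ extends to a maximal filter $y$, and $xRy$.
So $\neg$ is preserved, and hence so is $t_2$.
\item If $I(\bar r,a,b)\in x$, $xRy$ and $a\in y$, then $t_2(\bar r)\lor b\in y$
by (C3). If $I(\bar r,a,b)\notin x$, the filter $y$ given by ($*$) omits
$t_2(\bar r)$, by the second part of (C3). Thus $xRy$, $a\in y$ and
$t_2(\bar r)\lor b\notin y$. So $I$ is preserved, and hence so is $g$.
\item If $g(\bar z)\in x$, then $\lambda(\bar z,a,b)\in x$ by (C4). If
$g(\bar z)\notin x$, then ($*$) and ($**$) show that $\lambda(\bar z,a,b)\in x$
iff every $R$-successor of $x$ that contains $a$ contains $b$. So $\lambda$ is
preserved.\qedhere
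\end{itemize}
\end{proof}

Without implication, a finite equational basis need not yield a finite Hilbert
calculus, as~\cite{MR21} shows. We therefore also need the following lemma,
which is in the spirit of the description of the Leibniz congruence
in~\cite[Sec.~6]{MR21}.

\begin{lemma}\label{lem:cong}
If $\star={\to}$, then $G$ has a congruence formula.
\end{lemma}

\begin{proof}
A \emph{biconditional} is a formula
$\varepsilon(p,q)=(p\Rightarrow q)\land(q\Rightarrow p)$. Let $\Theta(p,q)$ say
that all biconditionals $\varepsilon(p,q)$ lie in $D$, for all values of their
parameters, and that $p\lor x\in D\Leftrightarrow q\lor x\in D$ for all $x$.

Let $\A\in\VV_G$ and let $D$ be a filter. By (C1), (C2) and distributivity,
$\Theta$ defines a lattice congruence. Taking $x=\bot$ shows that it is
compatible with $D$.

Let $f(p)$ be one of $\neg$, $I$, $\lambda$, viewed as a function of one of its
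arguments. There is a biconditional $\varepsilon$ such that Heyting algebras
satisfy $\varepsilon(p,q)\le f(p)\leftrightarrow f(q)$:
\begin{itemize}
\item The first kind is equivalent to $\neg p\leftrightarrow\neg q$. It serves
for $\neg$, and for the arguments $\bar r$ of $I$ and $\lambda$, which occur
only within the $d_i$.
\item The second kind is equivalent to
$(t_2\lor p)\leftrightarrow(t_2\lor q)$. It serves for the last two arguments of
$I$. It also serves for the arguments $\bar s$ of $\lambda$, since these occur
only in disjunction with $t_6$, and $t_2\le t_6$.
\item The third kind is equivalent to $g\lor(p\leftrightarrow q)$. It serves for
the last two arguments of $\lambda$.
\end{itemize}
Hence Heyting algebras, and so the members of $\VV_G$, satisfy
\[
\varepsilon(p,q)\le\varepsilon'(f(p),f(q))\qquad\text{and}\qquad
\varepsilon(p,q)\land(f(p)\lor x)\le f(q)\lor x
\]
for every biconditional $\varepsilon'$. As $D$ is a filter, $\Theta$ is
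compatible with $f$.
\end{proof}

\begin{theorem}\label{thm:pos}
Let $G'$ be any signature equivalent to $G$. Then $\VV_{G'}=\QQ_{G'}$, and both
this variety and the logic $\vdash_{G'}$ are finitely based.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:or}--\ref{lem:imp}, $\VV_G=\QQ_G$ is finitely based. There is
a congruence formula for $G$, either because ${\to}\in G$ or by
Lemma~\ref{lem:cong}. Both facts pass to $G'$, and Lemma~\ref{lem:pos} applies.
\end{proof}

We close the Section with the case in which none of $\lor,\to,\neg$ is missing.

\begin{proposition}\label{prop:all}
If a signature $T$ contains $\lor$, $\to$ and $\neg$, then $\vdash_T$ is
finitely based.
\end{proposition}

\begin{proof}
Call a formula \emph{basic} if it uses only $\lor,\to,\neg$. By the separation
theorem~\cite{Ho62}, the basic fragment is axiomatized by modus ponens and
finitely many axioms. Every formula is equivalent to a conjunction of basic
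ones. This follows by induction from the distribution of $\lor$ and $\to$ over
$\land$, together with $(p\land q)\to x\equiv p\to(q\to x)$ and
$\neg(p\land q)\equiv p\to\neg q$. For each $f\in T$ choose basic formulas with
$f\equiv\phi_1\land\dots\land\phi_k$, and add the axioms
\begin{equation}\label{eq:rep}
f\to\phi_i\quad(1\le i\le k),\qquad \phi_1\to(\dots\to(\phi_k\to f)).
\end{equation}
The resulting calculus is sound and has the deduction theorem.

Every $T$-formula $\chi$ is interderivable in it with a finite set of basic
formulas. Indeed, this property amounts to the provability of implications of
the form~\eqref{eq:rep}, with $\chi$ in place of $f$. It passes from
$\chi_1,\chi_2$ to $\chi_1\lor\chi_2$, $\chi_1\to\chi_2$ and $\neg\chi_1$ by the
laws just mentioned, because the inferences needed are substitution instances of
valid basic rules. It then passes to $f(\chi_1,\dots,\chi_m)$ by~\eqref{eq:rep}.
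Completeness thus reduces to that of the basic fragment.
\end{proof}

\section{The finite basis problem}\label{sec:main}

It remains to compress the signature $F$ of Definition~\ref{def:FG} into a
single connective.

\begin{lemma}\label{lem:one}
From $\alpha$, $\gamma$ and $\star$ one can compute a connective $f$ such that
$\{f\}$ is equivalent to $F$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_m$ be the connectives of $F$ other than $\neg$, written in
pairwise disjoint variables, and let $K$ be their conjunction. Substituting
$\top$ for $\bar r$ makes every $t_k$ equivalent to $\top$. It follows that
$f_i(\top,\dots,\top)\equiv\top$, and so $p\le f_i(p,\dots,p)$, for every $i$.
Since $\land$ is among the $f_i$, we have $K(p,\dots,p)\equiv p$. With new
variables $x,y$, put
\[
f:=\begin{cases}
y\to K&\text{if }\star={\neg},\\
y\to(\neg x\land K)&\text{if }\star={\lor},\\
\neg y\lor(\neg x\land K)&\text{if }\star={\to}.
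\end{cases}
\]
This formula is $F$-definable. In the first case $f(p,\dots,p)\equiv\top$. In
the other two cases $f(p,\dots,p)\equiv\neg p$. Substituting $\neg p$ for $x$
and $p$ for all other variables then gives $\top$ or $\neg p\lor p$, and the
double negation of either is $\top$. So $\top$ is $\{f\}$-definable, and so is
$\neg$ when it belongs to $F$. Finally, $f_i$ is obtained from $f$ by
substituting $\top$ for $y$ and for the variables of the other conjuncts of $K$,
and $\neg\top$ for $x$ if it occurs.
\end{proof}

\begin{theorem}\label{thm:main}
Let $S\subseteq\{\land,\lor,\to,\neg\}$.
\begin{enumerate}[(i)]
\item If $\{\lor,\to,\neg\}\subseteq S$, then $\vdash_T$ is finitely based for
every signature $T\supseteq S$.
\item Otherwise it is undecidable, given a connective $f$, whether the logic
$\vdash_{S\cup\{f\}}$ is finitely based. The same holds for the variety
$\VV_{S\cup\{f\}}$ and for the quasivariety $\QQ_{S\cup\{f\}}$.
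\end{enumerate}
\end{theorem}

\begin{proof}
Item (i) is Proposition~\ref{prop:all}. For (ii), choose
$\star\in\{\neg,\to,\lor\}\setminus S$, and let $\gamma$ be as in
Theorem~\ref{thm:sh}. Given $\alpha$, compute $f$ by Lemma~\ref{lem:one}. Since
$S\subseteq F$, the signature $S\cup\{f\}$ is equivalent to $F$.

If $\alpha\in\IPC+\gamma$, this signature is equivalent to $G$ by
Lemma~\ref{lem:def}(ii). Its logic, variety and quasivariety are then finitely
based, by Theorem~\ref{thm:pos}. If $\alpha\notin\IPC+\gamma$, none of the three
is finitely based, by Theorem~\ref{thm:neg} and Lemma~\ref{lem:neg}. An
algorithm for any of the three problems would therefore decide $\IPC+\gamma$.
\end{proof}

\section{Fragments of intermediate logics}\label{sec:inter}

If no standard connective is required, a much smaller example is available, and
it works for all non-classical intermediate logics at once. Consider the
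implication-free connective
\[
p\cdot q:=p\lor\neg p\lor\neg\neg q .
\]
In the three-element Heyting chain $0<\frac12<1$ we have
$\frac12\cdot0=\frac12$, and all other products equal $1$. With $1$ designated,
this is, up to the names of its elements, the matrix that Wro\'nski~\cite{Wr79}
proved not to be finitely based. We use an argument of the kind given
in~\cite{Ur77,Wr79}, taking care that the underivable rules are
intuitionistically valid.

\begin{theorem}\label{thm:inter}
Let $L$ be a consistent superintuitionistic logic. All fragments of $L$ are
finitely based if and only if $L$ is classical logic.
\end{theorem}

\begin{proof}
Every two-element matrix of finite signature is finitely based~\cite{Ra81,HR92},
which covers classical logic. If $L$ is not classical, it is sound for the
three-element chain. We show that its $\{\cdot\}$-fragment is not finitely
based. Tautologies and refutations below refer to the three-element matrix.

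Associating to the left, every formula has the form $p\cdot\phi_1\cdots\phi_k$,
where $k\ge0$ and the \emph{head} $p$ is a variable. Call it a \emph{word} if all
the $\phi_i$ are variables different from $p$; they are then its \emph{letters}.
A formula that is not a word is a tautology. A word is refuted by its
\emph{canonical valuation}, which gives $\frac12$ to the head, $0$ to the letters
and $1$ to all other variables.

Let $\mathcal R$ be a finite set of rules valid in the fragment, and let $n$
exceed the number of occurrences of $\cdot$ in each of their formulas. For
distinct variables $q,y,x_1,\dots,x_n$ put
\[
\phi:=q\cdot x_1\cdots x_n,\qquad \phi':=q\cdot y\cdot x_1\cdots x_n .
\]
Since $\neg(p\cdot q)\equiv\bot$, we have
$\phi\equiv q\lor\neg q\lor\bigvee_i\neg\neg x_i$ and
$\phi'\equiv\phi\lor\neg\neg y$. So $\phi'$ follows from $\phi$ in $L$. Any word
derivable from $\phi$ by $\mathcal R$ has $x_1,\dots,x_n$ among its letters,
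because its canonical valuation must refute $\phi$. In particular, no variable
is derivable. We show by induction on derivations that every derivable word
begins with $q\cdot x_1$, so that $\phi'$ is not derivable.

Suppose that the word $\sigma(\chi)$ is obtained by applying a rule
$\frac{\Delta}{\chi}$ of $\mathcal R$ under a substitution $\sigma$. Then $\chi$
is a word $p\cdot y_1\cdots y_k$ with $k<n$, each $\sigma(y_i)$ is a variable,
and $\sigma(p)$ is not a variable. The canonical valuation of $\chi$ refutes some
$\chi'\in\Delta$. This $\chi'$ is not one of the $y_i$, since $\sigma(\chi')$ is
derivable. So $\chi'$ has head $p$, and its letters are among the $y_i$. Hence
$\sigma(\chi')$ is a word, and it begins with $q\cdot x_1$ by the induction
hypothesis. As $\sigma(p)$ is not a variable, it too begins with $q\cdot x_1$,
and so does $\sigma(\chi)$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

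Table~\ref{tab:sum} compares the classical and the intuitionistic situation for
the fragments that include a given set $S$ of standard connectives.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|c|l}
Logic & Condition on $S$ & All finitely based & Decision problem\\ \hline
classical & none & yes & trivial\\
$\IPC$ & $\{\lor,\to,\neg\}\subseteq S$ & yes & trivial\\
$\IPC$ & $\{\lor,\to,\neg\}\not\subseteq S$ & no & undecidable
\end{tabular}
\medskip
\caption{Finite axiomatizability of the fragments that include $S$.}
\label{tab:sum}
\end{table}

The obstruction found in Section~\ref{sec:neg} is stronger than the one
in~\cite{MR21}. The logics of distributive lattices with negation and of Ockham
algebras come from finitely based varieties, so they become finitely
axiomatizable once rules between sequents are allowed. For a signature of
infinite rank, no finite set of such rules is complete, provided that they are
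sound as quasi-equations of Heyting algebras. This follows from the first
sentence of the proof of Lemma~\ref{lem:neg}.

Three questions remain open here. First, the set of signatures with a finitely
based fragment is $\Sigma^0_3$, and we have not determined its exact degree.
Second, we do not know which intermediate logics satisfy Henkin's theorem, since
the connective of Section~\ref{sec:inter} does not define implication. Third,
our connectives have many arguments, and it would be interesting to know whether
finite axiomatizability is decidable when only unary and binary connectives are
allowed.

\end{document}
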